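\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calG}{\mathcal{G}}

\title{On the higher spectral gaps of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\delta_k$ (resp. $\gamma_\ell$) be the distance from $-1$ to the $k$-th smallest (resp. from $1$ to the $\ell$-th largest) normalized adjacency eigenvalue of a connected, non-bipartite graph. Saha proved that $\delta_1=\Omega(\gamma_2/d)$ for Cayley graphs of degree $d$ and four related classes. We compare $\delta_k$ with $\gamma_\ell$ for every pair of indices. For $k<\ell$, we show that $\delta_k=\Omega(k^2\gamma_\ell/(\ell^2d))$ in these classes, and that this order is optimal. For $k\geq \ell$, we determine the best constant valid for all graphs: it is $(m-1)/(2m)$, where $m=\lceil k/(\ell-1)\rceil$.
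\end{abstract}

\maketitle

\section{Introduction}

Let $1=\mu_1\geq\dots\geq\mu_n$ be the normalized adjacency eigenvalues of a finite undirected graph, and write
$$\gamma_\ell=1-\mu_\ell,\qquad \delta_k=1+\mu_{n+1-k}$$
for its \emph{upper} and \emph{lower spectral gaps}. By the discrete Cheeger--Buser inequality of Dodziuk \cite{Dod}, Alon and Milman \cite{AM}, and Alon \cite{Alo}, the gap $\gamma_2$ measures edge expansion. By the dual inequality of Trevisan \cite{Tre} and Bauer and Jost \cite{BJ}, the gap $\delta_1$ measures the distance from having a bipartite component. Breuillard, Green, Guralnick and Tao \cite[Appendix E]{BGGT} observed that, for non-bipartite Cayley graphs of bounded degree, expansion keeps $\delta_1$ away from zero. This was quantified by Biswas \cite{Bis}, Moorman, Ralli and Tetali \cite{MRT}, Hu and Liu \cite{HL}, and Li and Liu \cite{LL}, among others. Saha \cite[Theorem 1.1]{Sah} obtained the linear bound
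$$\delta_1\geq\frac{\gamma_2}{50000d}$$
for connected, non-bipartite graphs of degree $d$ in \emph{five classes}: Cayley graphs, Cayley sum graphs, the twisted versions of these two, and vertex-transitive graphs. For simple groups and groups of odd order, his bound is $\delta_1\geq\gamma_2/2525$.

The closest work to ours is that of Ding, Hu, Liu and Zhou \cite{DHLZ}. They improved Saha's bound to $\delta_1\geq\min\{2/d,\gamma_2/4\}\geq\gamma_2/(2d)$, for a family which contains the simple graphs of the five classes \cite[Theorem 1.2]{DHLZ}. They also proved that every graph satisfies
\begin{equation}\label{Eqn:Known}
\delta_k\geq\max\left\{\frac14,\frac{k-\ell+1}{2k}\right\}\gamma_\ell\qquad\text{for }k\geq\ell
\end{equation}
\cite[Corollary 3.6]{DHLZ}, and they identified the pairs for which $\frac14$ is sharp. The first term in \eqref{Eqn:Known} comes from a theorem of Borsuk--Ulam type. The second comes from a trace inequality, which refines one due to Buhai, Hua, Steurer and V\'ari-Kakas \cite{BHSV}. As in \cite{LL}, the test functions in both arguments are built from products of eigenfunctions.

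In this article, we extend Saha's theorem from $(k,\ell)=(1,2)$ to all pairs of indices. We obtain the optimal constant when $k\geq\ell$, and the optimal order when $k<\ell$. The main new step is to multiply the eigenfunctions by a minimizer of a quartic functional. Loops and multiple edges are allowed throughout.

\begin{theorem}\label{Thm:Main}
Let $\Gamma$ be an undirected, connected, non-bipartite graph on $n$ vertices. Let $1\leq k\leq n$ and $2\leq\ell\leq n$.
\begin{enumerate}
\item If $k\geq\ell$, then
$$\delta_k\geq\frac{m-1}{2m}\,\gamma_\ell,\qquad\text{where } m=\left\lceil\frac{k}{\ell-1}\right\rceil .$$
For every such pair $(k,\ell)$, the constant is optimal, even among regular simple graphs.
\item If $k<\ell$, and $\Gamma$ is a graph of degree $d$ in one of the five classes, then
$$\delta_k\geq\frac1{100}\left(\frac{k}{\ell-1}\right)^2\min\left\{\frac1d,\frac{\gamma_\ell}4\right\}\geq\left(\frac{k}{\ell-1}\right)^2\frac{\gamma_\ell}{200d}.$$
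The dependence on $k,\ell,d$ in the last bound is optimal, even among Cayley graphs.
\item If $k<n$, and $\Gamma$ is vertex-transitive of degree $d$, then
$$\frac1{\delta_k}\leq d+\frac{10}{\gamma_{k+1}},\qquad\text{and hence}\qquad\delta_k\geq\frac{\gamma_{k+1}}{2d+10}.$$
For every $k\geq2$, the coefficient of $d$ in the first inequality is optimal, even among Cayley graphs.
\end{enumerate}
\end{theorem}

The degree-free assertion of Saha's theorem takes the following form.

\begin{corollary}\label{Cor:Groups}
Let $\Gamma$ be a Cayley graph or a Cayley sum graph, possibly twisted, of a finite group $\calG$. Assume that $\Gamma$ is undirected, connected and non-bipartite.
\begin{enumerate}
\item If $|\calG|$ is odd, then $\delta_k\geq\gamma_{k+1}/16$ for every $k<|\calG|$. If, in addition, $\Gamma$ is a Cayley graph, then $\delta_k\geq\gamma_{k+1}/4$, and $\frac14$ is optimal for every $k$.
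\item If $\calG$ is a non-abelian simple group, and $D$ is the least dimension of its non-trivial real representations, then $\delta_1\geq\frac{D-1}{2D}\gamma_2\geq\gamma_2/3$. The constant $\frac{D-1}{2D}$ tends to $\frac12$ as $|\calG|\to\infty$, and no constant above $\frac12$ is valid for all large simple groups.
\end{enumerate}
\end{corollary}

Theorem \ref{Thm:Main}(1) implies \eqref{Eqn:Known}. It is strictly stronger whenever $k>2(\ell-1)$ and $\ell-1$ does not divide $k$. For instance, it gives $\delta_{2\ell-1}\geq\gamma_\ell/3$, whereas the constant in \eqref{Eqn:Known} tends to $\frac14$ for these pairs. Corollary \ref{Cor:Groups}(2) uses only the case $\ell=2$, so it can also be derived from \eqref{Eqn:Known}. To our knowledge, $(1,2)$ is the only pair with $k<\ell$ that had been bounded before; for that pair, \cite{DHLZ} gives better constants than parts (2) and (3). We do not claim that $100$, $10$ or $16$ is optimal, nor that the constant in part (1) is always optimal within the five classes.

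\section{Notations}

Fix a set $V$ with $n\geq2$ elements. We identify a graph on $V$ with its adjacency matrix.

\begin{condition}\label{Cond:Weighted}
The matrix $T=(a_{uv})_{u,v\in V}$ is symmetric, its entries are non-negative real numbers, and $d_u:=\sum_va_{uv}>0$ for every $u\in V$.
\end{condition}

This condition is assumed from now on. For a Euclidean space $X$, let $\ell^2(V,X)$ be the space of maps $V\to X$, and put
$$\langle f,g\rangle=\sum_ud_u\,f(u)\cdot g(u),\qquad(Af)(u)=\frac1{d_u}\sum_va_{uv}f(v).$$
The operator $A$ is self-adjoint. For $X=\bbR$, its eigenvalues are $\mu_1\geq\dots\geq\mu_n$. For general $X$, each of them is repeated $\dim X$ times.

\begin{theorem}\label{Thm:General}
Let $m\geq2$ and $r\geq1$ be integers, and let $\alpha>0$. If more than $(m-1)r$ of the numbers $\mu_i$ are at most $-\alpha$, then
$$\mu_{r+1}\geq\frac{m\alpha^2-1}{m-1}.$$
Consequently, $\delta_k\geq\frac{m-1}{2m}\gamma_{r+1}$ whenever $(m-1)r<k\leq n$.
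\end{theorem}

For $m\geq3$, the quadratic bound is itself optimal for all $\alpha\in[2/\sqrt{m+2},1]$; see Proposition \ref{Prop:Spheres}. The case $m=2$ is due to \cite{DHLZ}, with a different proof. Since $\gamma_1=0$, that case gives
\begin{equation}\label{Eqn:Four}
\gamma_j\leq4\delta_j\qquad(1\leq j\leq n).
\end{equation}

\begin{condition}\label{Cond:Walks}\quad
\begin{enumerate}
\item The entries of $T$ are integers, and $d_u=d$ for every $u$.
\item The gaps $\gamma_2$ and $\delta_1$ are positive.
\item Every even power of $T$ has constant diagonal.
\end{enumerate}
\end{condition}

Graphs with the third property are called even-walk-regular in \cite{DHLZ}. The first two properties force $d\geq2$, since all the eigenvalues are $\pm1$ when $d=1$.

\begin{theorem}\label{Thm:Walks}
Suppose Condition \ref{Cond:Walks} holds, and let $1\leq k\leq r<n$. Then
\begin{equation}\label{Eqn:AllPairs}
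\delta_k\geq\frac{k^2}{100r^2}\min\left\{\frac1d,\frac{\gamma_{r+1}}4\right\}.
\end{equation}
If every power of $T$ has constant diagonal, then also
\begin{equation}\label{Eqn:Reciprocal}
\frac1{\delta_k}\leq d+\frac{10}{\gamma_{k+1}}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Part (1) is Theorem \ref{Thm:General} with $r=\ell-1$.

In a vertex-transitive graph, every power of $T$ has constant diagonal. In the other four classes, $V$ is a group $\calG$, and $x$ is joined to $\sigma(x^\epsilon s)$ for $s$ in a multiset $S$. Here $\epsilon=\pm1$ and $\sigma$ is a permutation of $\calG$. As $T$ is symmetric, the $(x,y)$ entry of $T^2$ counts the pairs $(s,s')$ with $x^\epsilon s=y^\epsilon s'$. Hence $T^2$ commutes with the left translations if $\epsilon=1$, and with the right translations if $\epsilon=-1$. So Condition \ref{Cond:Walks} holds for the five classes, as was noted in \cite{DHLZ}. Since $\gamma_\ell\leq2$ and $d\geq2$, parts (2) and (3) follow from Theorem \ref{Thm:Walks}. The assertions on optimality are proved in Section \ref{Sec:Optimal}.
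\end{proof}

The proofs proceed as follows. In Lemma \ref{Lemma:Minimum}, we show that a quartic functional on $\ell^2(V,\bbR^m)$ has a local minimum $F$. We then sum its second variation over a family of directions, in the manner of Lawson and Simons \cite{LS}. Lemma \ref{Lemma:Clifford} supplies directions for which the sum involves only a fraction $(m-1)/m$ of the components of $F\otimes w$, where $w$ is a vector-valued test function. A dimension count then gives Theorem \ref{Thm:General}. For Theorem \ref{Thm:Walks}, we show in Lemma \ref{Lemma:Growth} that the eigenvalue count of the bipartite double cover must keep growing up to the scale $1/d$, and we combine this with \eqref{Eqn:Four}.

\section{Preparatory lemmas}

\subsection{A quartic functional}

Equip the $m\times m$ matrices with the Hilbert--Schmidt inner product. For $x,y\in\bbR^m$, define
$$Q(x)=xx^t-\frac{|x|^2}mI,\qquad Q(x,y)=xy^t+yx^t-\frac{2\,x\cdot y}mI.$$
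Then $Q(x+sy)=Q(x)+sQ(x,y)+s^2Q(y)$ for $s\in\bbR$, and
\begin{align}
Q(x)\cdot Q(y)&=(x\cdot y)^2-\tfrac1m|x|^2|y|^2,\label{Eqn:Q1}\\
Q(x,y)\cdot Q(x',y')&=2(x\cdot x')(y\cdot y')+2(x\cdot y')(x'\cdot y)-\tfrac4m(x\cdot y)(x'\cdot y').\label{Eqn:Q2}
\end{align}
We apply $Q$ to maps $V\to\bbR^m$ pointwise.

\begin{lemma}[An interior minimum]\label{Lemma:Minimum}
Let $\alpha>0$ and $\beta<\frac{m\alpha^2-1}{m-1}$. There is a map $F:V\to\bbR^m$ such that
$$4\alpha\langle(A+\alpha)Y,Y\rangle+\langle(A-\beta)Q(F,Y),Q(F,Y)\rangle+2\langle(A-\beta)Q(F),Q(Y)\rangle\geq0$$
for every $Y:V\to\bbR^m$.
\end{lemma}

\begin{proof}
Let $F$ minimize
$$J(F)=4\alpha\langle(A+\alpha)F,F\rangle+\langle(A-\beta)Q(F),Q(F)\rangle$$
on the compact set of maps with $|F(v)|\leq1$ for all $v$. Suppose that $|F(u)|=1$ for some $u$. Replace $F(u)$ by $(1+s)F(u)$, and keep the other values. By the self-adjointness of $A$ and \eqref{Eqn:Q1}, the derivative of $J$ at $s=0$ equals
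\begin{align*}
&8\alpha d_u\,((A+\alpha)F)(u)\cdot F(u)+4d_u\,((A-\beta)Q(F))(u)\cdot Q(F(u))\\
&=4\sum_va_{uv}\left(2\alpha F(u)\cdot F(v)+2\alpha^2+(F(u)\cdot F(v))^2-\frac{|F(v)|^2}m-\frac{(m-1)\beta}m\right)\\
&=4\sum_va_{uv}\left((F(u)\cdot F(v)+\alpha)^2+\frac{1-|F(v)|^2}m+\frac{m\alpha^2-1-(m-1)\beta}m\right).
\end{align*}
This is positive, so shrinking $F(u)$ decreases $J$, which is impossible. Hence $|F(u)|<1$ for every $u$, and $F$ is a local minimum of $J$ on $\ell^2(V,\bbR^m)$. The expression in the statement is the coefficient of $s^2$ in $J(F+sY)$, and so it is non-negative.
\end{proof}

\subsection{Clifford multiplication}

Put $N=2^m$ and
$$C_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(m-i)},\qquad C(x)=\sum_{i=1}^mx_iC_i.$$
These $N\times N$ matrices are symmetric, and
\begin{equation}\label{Eqn:Clifford}
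C(x)C(x')+C(x')C(x)=2(x\cdot x')I.
\end{equation}
They also appear in \cite[Section 4]{DHLZ}, where they turn a unit eigenmap of a walk-regular graph into an isometry. Here we use the kernel $K$ of the map
$$\kappa:\bbR^m\otimes\bbR^N\to\bbR^N,\qquad x\otimes w\mapsto C(x)w,$$
as one does in defining the twistor operator of spin geometry. We have $\kappa\kappa^*=\sum_iC_i^2=mI$. Therefore $\dim K=(m-1)N$, and $\Pi=I-\frac1m\kappa^*\kappa$ is the orthogonal projection onto $K$.

For $w\in\bbR^N$ and $1\leq p\leq N$, define $y_p(w)\in\bbR^m$ by requiring that $x\cdot y_p(w)=(C(x)w)_p$ for all $x\in\bbR^m$.

\begin{lemma}[Summing over the directions]\label{Lemma:Clifford}
For $x,x'\in\bbR^m$ and $w,w'\in\bbR^N$, we have
$$\sum_py_p(w)\cdot y_p(w')=m\,w\cdot w',\qquad\sum_pQ(y_p(w))=0,$$
$$\sum_pQ(x,y_p(w))\cdot Q(x',y_p(w'))=2(m+2)\,\Pi(x\otimes w)\cdot\Pi(x'\otimes w').$$
\end{lemma}

\begin{proof}
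The $(i,j)$ entry of the matrix $\sum_py_p(w)y_p(w')^t$ is $C_iw\cdot C_jw'$. Its trace is $m\,w\cdot w'$. For $w'=w$, it equals $|w|^2I$ by \eqref{Eqn:Clifford}. This proves the first two identities. By \eqref{Eqn:Q2}, the third sum equals
$$2m(x\cdot x')(w\cdot w')+2\,C(x')w\cdot C(x)w'-\tfrac4m\,C(x)w\cdot C(x')w'.$$
By \eqref{Eqn:Clifford}, $C(x')w\cdot C(x)w'=2(x\cdot x')(w\cdot w')-C(x)w\cdot C(x')w'$. So the sum is
$$2(m+2)\left((x\cdot x')(w\cdot w')-\tfrac1m\,C(x)w\cdot C(x')w'\right),$$
and the formula for $\Pi$ completes the proof.
\end{proof}

\section{Minimality yields lower spectral gaps}

\begin{proof}[Proof of Theorem \ref{Thm:General}]
By continuity in $\alpha$, we may assume that $k>(m-1)r$ of the $\mu_i$ are strictly less than $-\alpha$. Fix $\beta<\frac{m\alpha^2-1}{m-1}$, and let $F$ be as in Lemma \ref{Lemma:Minimum}. Define a linear map
$$M:\ell^2(V,\bbR^N)\to\ell^2(V,K),\qquad(Mw)(u)=\Pi(F(u)\otimes w(u)).$$
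Apply Lemma \ref{Lemma:Minimum} to the maps $Y_p(u)=y_p(w(u))$, and sum over $p$. By Lemma \ref{Lemma:Clifford}, the terms containing $Q(Y_p)$ cancel, and we obtain
\begin{equation}\label{Eqn:Key}
4m\alpha\,\langle(A+\alpha)w,w\rangle+2(m+2)\,\langle(A-\beta)Mw,Mw\rangle\geq0.
\end{equation}
The operator $A+\alpha$ is negative definite on a subspace of $\ell^2(V,\bbR^N)$ of dimension $kN$. By \eqref{Eqn:Key}, $M$ is injective on this subspace, and $A-\beta$ is positive definite on its image. Counting the positive eigenvalues of $A-\beta$ on $\ell^2(V,K)$ gives
$$kN\leq(m-1)N\cdot|\{i:\mu_i>\beta\}|.$$
Thus more than $r$ of the $\mu_i$ exceed $\beta$. Letting $\beta$ increase to $\frac{m\alpha^2-1}{m-1}$ proves the first assertion.

Now let $(m-1)r<k\leq n$. If $\delta_k\geq1$, then $\gamma_{r+1}\leq2\leq2\delta_k$. Otherwise, the first assertion with $\alpha=1-\delta_k$ yields
$$\gamma_{r+1}\leq\frac m{m-1}\,\delta_k(2-\delta_k)\leq\frac{2m}{m-1}\,\delta_k.\qedhere$$
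\end{proof}

\section{Symmetry yields the remaining pairs}

In this section, Condition \ref{Cond:Walks} is assumed. The bipartite double cover has vertex set $\widetilde V=V\times\{\pm1\}$, with $a_{uv}$ edges between $(u,s)$ and $(v,-s)$. Let $(p_{xy})_{x,y\in\widetilde V}$ be its normalized adjacency matrix, and put $L=I-(p_{xy})$. We use the unweighted inner product on $\widetilde V$. The eigenvalues of $L$ are $\gamma_1,\dots,\gamma_n$ on the functions which are even in $s$, and $\delta_1,\dots,\delta_n$ on those which are odd in $s$. Choose an orthonormal eigenbasis $(f_i)$ consisting of real even or odd functions, and write $Lf_i=\lambda_if_i$.

Put $\eta=\delta_1>0$. Every power of $(p_{xy})$ has constant diagonal, and hence so does the projection onto the $\eta$-eigenspace of $L$. Its rows therefore have a common length. Normalizing them gives a vector-valued map $\Phi$ on $\widetilde V$ with
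$$L\Phi=\eta\Phi,\qquad|\Phi(x)|=1\quad(x\in\widetilde V).$$
If every power of $T$ has constant diagonal, we instead construct a unit map $\Phi_0$ in this way from the $\mu_n$-eigenspace of $A$, and take $\Phi(u,s)=s\Phi_0(u)$. This map has the same two properties, and it is odd. Define
$$t_{ij}=\Bigl|\sum_xf_i(x)f_j(x)\Phi(x)\Bigr|^2,\qquad b_i=\sum_jt_{ij}(\lambda_j-\lambda_i),\qquad c_i=\sum_jt_{ij}(\lambda_j-\lambda_i)^2.$$

The next two lemmas adapt the sum rules of Harrell and Stubbe \cite{HS} and the differential inequalities of Harrell and Hermi \cite{HH}. Related inequalities were proved by Cheng and Yang \cite{CY} for homogeneous manifolds, and by Kobayashi \cite{Kob} for arc-transitive graphs. In our setting, the edges may have different lengths under $\Phi$, and this is where the degree enters.

\begin{lemma}[Sum rules]\label{Lemma:Sums}
We have $t_{ij}=t_{ji}$, $\sum_jt_{ij}=1$, and
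$$b_i\geq\eta(1-d\lambda_i),\qquad c_i\leq\eta(\eta+4\lambda_i).$$
\end{lemma}

\begin{proof}
The symmetry is clear. Write $f=f_i$, $\lambda=\lambda_i$ and $g=(L-\lambda)(f\Phi)$. By Parseval's identity, $\sum_jt_{ij}=\|f\Phi\|^2=1$, $b_i=\langle g,f\Phi\rangle$ and $c_i=\|g\|^2$.

Put $\omega_{xy}=1-\Phi(x)\cdot\Phi(y)=\frac12|\Phi(x)-\Phi(y)|^2$. Then $\sum_yp_{xy}\omega_{xy}=\eta$ for every $x$. A non-zero $p_{xy}$ is at least $1/d$, so $\omega_{xy}\leq d\eta$ whenever $p_{xy}\neq0$. We also have
$$g(x)=\sum_yp_{xy}f(y)(\Phi(x)-\Phi(y)),\qquad\sum_{x,y}p_{xy}(f(x)-f(y))^2=2\lambda.$$
It follows that
$$b_i=\sum_{x,y}p_{xy}\omega_{xy}f(x)f(y)=\eta-\frac12\sum_{x,y}p_{xy}\omega_{xy}(f(x)-f(y))^2,$$
and hence $\eta(1-d\lambda)\leq b_i\leq\eta$. Next,
$$(g-\eta f\Phi)(x)=\sum_yp_{xy}(f(y)-f(x))(\Phi(x)-\Phi(y)).$$
The Cauchy--Schwarz inequality gives $\|g-\eta f\Phi\|^2\leq2\lambda\cdot2\eta$. Therefore $c_i\leq4\eta\lambda+2\eta b_i-\eta^2\leq4\eta\lambda+\eta^2$.
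\end{proof}

\begin{lemma}[Growth of the spectrum]\label{Lemma:Growth}
Let $R(z)=\sum_{\lambda_i<z}(z-\lambda_i)^2$. Then the function $e^{dz/2}(z+\eta/4)^{-5/2}R(z)$ is non-decreasing for $z>0$.
\end{lemma}

\begin{proof}
We have
$$\sum_{\lambda_i<z}\left((z-\lambda_i)^2b_i-(z-\lambda_i)c_i\right)=\sum_{\lambda_i<z}\sum_jt_{ij}(z-\lambda_i)(z-\lambda_j)(\lambda_j-\lambda_i)\leq0,$$
because the terms with $\lambda_j<z$ cancel by antisymmetry, and the others are non-positive. The function $R$ is positive and continuously differentiable for $z>0$. Lemma \ref{Lemma:Sums} now gives
$$(1-dz)R(z)\leq\sum_{\lambda_i<z}(z-\lambda_i)(\eta+4\lambda_i)=2\left(z+\frac\eta4\right)R'(z)-4R(z).$$
Hence $R'(z)/R(z)\geq\frac5{2(z+\eta/4)}-\frac d2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Walks}]
Write $\delta=\delta_k$, so that $\eta\leq\delta$. Put
$$z=\min\{1/d,\gamma_{r+1}/4\},\qquad z_0=27\delta/2.$$
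If $z\leq z_0$, then \eqref{Eqn:AllPairs} holds because $k\leq r$. Assume that $z>z_0$. By \eqref{Eqn:Four}, both $\gamma_{r+1}$ and $\delta_{r+1}$ are at least $z$, and so $R(z)\leq2rz^2$. Again by \eqref{Eqn:Four}, $\gamma_k\leq4\delta$, and so
$$R(z_0)\geq k(z_0-\delta)^2+k(z_0-4\delta)^2\geq2k(11\delta)^2.$$
Since $z_0+\eta/4\leq55\delta/4$ and $dz\leq1$, Lemma \ref{Lemma:Growth} yields
$$\frac{2k(11\delta)^2}{(55\delta/4)^{5/2}}\leq\frac{2r\sqrt e}{\sqrt z}.$$
Squaring gives $k^2z\leq11(5/4)^5e\,r^2\delta\leq100r^2\delta$, which is \eqref{Eqn:AllPairs}.

Now suppose that every power of $T$ has constant diagonal. Put $\gamma=\gamma_{k+1}$ and $\theta=1-d\delta$. The bound \eqref{Eqn:Reciprocal} says that $\gamma\theta\leq10\delta$, so we may assume that $\theta>0$ and $\gamma>\delta$. As $\Phi$ is odd, $t_{ij}=0$ unless $f_i$ and $f_j$ have opposite parities. Let $E$ index the odd eigenfunctions for $\delta_1,\dots,\delta_k$, and let $U$ index the even ones for $\gamma_1,\dots,\gamma_k$. Let $b,c$ (resp. $b',c'$) be the averages of $b_i,c_i$ over $E$ (resp. $U$). Since $|E|=|U|$, we have
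$$\varepsilon:=\frac1k\sum_{i\in E,\,j\notin U}t_{ij}=\frac1k\sum_{i\in U,\,j\notin E}t_{ij}.$$
In $b+b'$, the terms indexed by $E\times U$ and $U\times E$ cancel. The Cauchy--Schwarz inequality therefore gives $b+b'\leq\sqrt{\varepsilon c}+\sqrt{\varepsilon c'}$. Moreover, $\varepsilon(\gamma-\delta)^2\leq c$. Thus
\begin{equation}\label{Eqn:Leak}
(\gamma-\delta)(b+b')\leq c+\sqrt{cc'}\leq\frac{3c+c'}2.
\end{equation}
The numbers $\sum_{i\in E}t_{ij}$ lie in $[0,1]$, have sum $k$, and vanish unless $f_j$ is even. Hence
$$\frac1k\sum_{j\in U}\lambda_j\leq\frac1k\sum_{i\in E}\sum_jt_{ij}\lambda_j\leq\delta+b.$$
Together with Lemma \ref{Lemma:Sums}, this gives
$$b\geq\eta\theta,\qquad b'\geq\eta(\theta-db),\qquad c\leq\eta(\eta+4\delta),\qquad c'\leq\eta(\eta+4\delta+4b).$$
In particular, $b+b'\geq\eta\theta+b(1-d\eta)\geq\theta(\eta+b)$. Substituting in \eqref{Eqn:Leak}, we obtain
$$(\gamma-\delta)\theta\leq2\eta+\frac{8\eta\delta}{\eta+b}\leq2\delta+\frac{8\delta}{1+\theta}.$$
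Since $\theta+8/(1+\theta)\leq8$ for $0\leq\theta\leq1$, it follows that $\gamma\theta\leq10\delta$.
\end{proof}

\section{Groups of odd order and simple groups}

\begin{proof}[Proof of the bounds in Corollary \ref{Cor:Groups}]
We saw in Section 2 that $A^2$ commutes with a simply transitive action of $\calG$. For a Cayley graph, so does $A$.

Let $|\calG|$ be odd. By Burnside's theorem, its non-trivial irreducible real representations have even dimension. So an invariant subspace of $\ell^2(V,\bbR)$ has odd dimension exactly when it contains the constants. Suppose that $\Gamma$ is a Cayley graph and $\gamma_{k+1}>4\delta_k$. By \eqref{Eqn:Four}, $\gamma_k<\gamma_{k+1}$ and $\delta_k<\delta_{k+1}$. Hence the top $k$ eigenfunctions span an invariant subspace, and so do the bottom $k$. Both subspaces have dimension $k$, but only the first contains the constants. This is a contradiction.

For the other classes, suppose that $\gamma_{k+1}>16\delta_k$. Then $\tau=1-4\delta_k$ is positive. By \eqref{Eqn:Four}, exactly $k$ eigenvalues of $A$ are at least $\tau$, and exactly $k$ are at most $-\tau$. The eigenspaces of $A^2$ with eigenvalue at least $\tau^2$ therefore span an invariant subspace of dimension $2k$ which contains the constants. This is again a contradiction.

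Let $\calG$ be non-abelian and simple. We may assume that $\delta_1<\gamma_2$. Then $\mu_2<-\mu_n<1$, so $-\mu_n$ is not an eigenvalue of $A$. Thus the $\mu_n$-eigenspace is an eigenspace of $A^2$. It is invariant and orthogonal to the constants, so its dimension is at least $D$. We have $D\geq3$, since the finite subgroups of $O(2)$ are solvable. Theorem \ref{Thm:General} with $m=D$ and $r=1$ gives $\delta_1=\delta_D\geq\frac{D-1}{2D}\gamma_2$. Finally, $D\to\infty$ as $|\calG|\to\infty$, by Jordan's theorem on finite linear groups.
\end{proof}

\section{Optimality of the bounds}\label{Sec:Optimal}

\subsection{Graphs obtained from spheres}

\begin{lemma}[Discretization]\label{Lemma:Discrete}
Let $\Omega$ be a finite disjoint union of copies of $S^{m-1}$, with the uniform probability measure. Let $B$ be an integral operator on $L^2(\Omega)$ with a bounded, symmetric, non-negative kernel, such that $B1=1$. Suppose its $k$-th smallest eigenvalue is negative and its $\ell$-th largest eigenvalue is positive. Then these two eigenvalues are the limits of $\mu_{n+1-k}$ and $\mu_\ell$ along a sequence of connected, non-bipartite, regular simple graphs.
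\end{lemma}

\begin{proof}
Partition $\Omega$ into $h$ cells of equal measure, and compress $B$ to the functions which are constant on the cells. This gives a symmetric stochastic $h\times h$ matrix. As the diameters of the cells tend to zero, the compressions converge in norm to the compact operator $B$. So the two eigenvalues converge, by the min-max principle. After a small perturbation, we may assume that the matrix is $(q_{ij}/q)$, where $q$ and the $q_{ij}$ are positive integers.

Let $p\equiv1\pmod{2q}$ be a prime. The subgroup of index $q$ in $\bbF_p^\times$ contains $-1$. Let $S_{ij}=S_{ji}$ be a union of $q_{ij}$ of its cosets. On $\{1,\dots,h\}\times\bbF_p$, join $(i,x)$ to $(j,y)$ when $x-y\in S_{ij}$. This graph is simple and $(p-1)$-regular. Its normalized adjacency operator splits into $h\times h$ blocks, indexed by the additive characters of $\bbF_p$. The trivial character gives $(q_{ij}/q)$. By the bound for Gauss sums, a non-trivial character has sum of modulus at most $\sqrt p$ over each coset. So every other block has norm at most $q\sqrt p/(p-1)$. For large $p$, the two eigenvalues in question are thus those of $(q_{ij}/q)$. As this matrix has positive entries, the eigenvalue $1$ of the graph is simple and $-1$ is not an eigenvalue.
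\end{proof}

\begin{proposition}\label{Prop:Spheres}
The constant in Theorem \ref{Thm:Main}(1) is optimal for every $k\geq\ell\geq2$. Moreover, if $m\geq3$, $r\geq1$ and $2/\sqrt{m+2}\leq\alpha\leq1$, then there are connected, non-bipartite, regular simple graphs with $\mu_{n+1-mr}\to-\alpha$ and $\mu_{r+1}\to\frac{m\alpha^2-1}{m-1}$.
\end{proposition}

\begin{proof}
On $S^{m-1}$, compose the heat operator at time $t>0$ with averaging over $\{y:x\cdot y=-\alpha\}$. Let $B$ be the direct sum of $r$ copies of this operator. Its kernel is as in Lemma \ref{Lemma:Discrete}. By the Funk--Hecke formula, its eigenvalue on the spherical harmonics of degree $j$ is $(-1)^jP_je^{-tj(j+m-2)}$, where
$$P_0=1,\qquad P_1=\alpha,\qquad P_{j+1}-\alpha P_j=\frac j{j+m-2}(\alpha P_j-P_{j-1}).$$
The harmonics of degree $0$ and $1$ contribute $r$ and $mr$ dimensions, respectively.

Take $r=\ell-1$, $m=\lceil k/r\rceil$ and $\alpha=1$, so that every $P_j$ equals $1$. Since $k\leq mr$, Lemma \ref{Lemma:Discrete} gives graphs for which $\delta_k/\gamma_\ell$ approaches
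$$\frac{1-e^{-(m-1)t}}{1-e^{-2mt}}.$$
This tends to $\frac{m-1}{2m}$ as $t\to0$, which proves the first assertion.

In the second assertion, $P_2=\frac{m\alpha^2-1}{m-1}$ lies in $(0,\alpha]$. It suffices to show that $|P_j|\leq P_2$ for $j\geq3$, and then to let $t\to0$. We may assume that $\alpha<1$. By the recurrence, the sequence
$$\Delta_j=P_j^2+\frac{(P_{j+1}-\alpha P_j)^2}{1-\alpha^2}=P_{j+1}^2+\frac{(\alpha P_{j+1}-P_j)^2}{1-\alpha^2}$$
is non-increasing. So $P_j^2\leq\Delta_3$ for $j\geq3$. Put $y=(m+2)\alpha^2-1\geq3$. Then $(m-1)P_2=y-2\alpha^2$ and $(m-1)P_3=\alpha(y-2)$, whence
$$\frac{(m-1)^2}{1-\alpha^2}(P_2^2-\Delta_3)=\left(1-\frac9{(m+1)^2}\right)y^2-4\alpha^2\geq\frac7{16}y^2-\frac45(y+1)>0.\qedhere$$
\end{proof}

\subsection{Cayley graphs}

Four families establish the remaining assertions on optimality.

\emph{Theorem \ref{Thm:Main}(2).} Let $d\geq3$, let $r=\ell-1\geq3$ be odd, and let $k\leq r$. The Cartesian product of $K_{d-2,d-2}$ with the $r$-cycle is a connected, non-bipartite Cayley graph of degree $d$. Its adjacency eigenvalues are $x+2\cos(2\pi j/r)$ for $0\leq j<r$, where $x$ takes each of the values $\pm(d-2)$ once and is otherwise zero. At most $r$ of them exceed $2$, so $\gamma_\ell\geq1-2/d\geq\frac13$. Hence
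$$\delta_k\leq\frac{2-2\cos(\pi k/r)}d\leq\frac{\pi^2k^2}{r^2d}\leq30\left(\frac k{\ell-1}\right)^2\frac{\gamma_\ell}d.$$

\emph{Theorem \ref{Thm:Main}(3).} Let $k\geq2$, and let $W$ be the group of signed permutations of the standard basis $e_1,\dots,e_k$ of $\bbR^k$. Let $\tau$ exchange $e_1$ and $e_2$, and let $\rho$ change the sign of $e_1$. Consider the Cayley graph of $W\times\bbZ/h\bbZ$ with respect to the generating set
$$S=\{(g,x):ge_1=-e_1\}\cup\{(\tau,0)\}.$$
It has a closed walk of length five, since $S$ contains $(\rho,0)$, $(\tau,0)$ and $(\rho\tau\rho\tau,0)$. It is the union of $k$ disjoint copies of $K_{d-1,d-1}$ and a perfect matching. So $\gamma_{k+1}\geq1-1/d$, by Weyl's inequality. For $v\in\bbR^k$, put $f_v(g,x)=ge_1\cdot v$. The function $Tf_v+(d-1)f_v$ is $(g,x)\mapsto ge_2\cdot v$, which is orthogonal to $f_v$. The min-max principle gives $1/\delta_k\geq d$, and $d\to\infty$ as $h\to\infty$.

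\emph{Corollary \ref{Cor:Groups}(1).} Choose odd integers $q\geq5$, $h$ and $j$, with $k/2\leq j\leq k$. Consider the Cayley graph of $\bbZ/q\bbZ\times\bbZ/h\bbZ\times\bbZ/j\bbZ$ with respect to the elements $(\pm1,x,0)$ and the non-zero elements $(0,0,y)$. As $h\to\infty$, its spectrum approaches $j$ copies of the spectrum of the $q$-cycle, together with zeros. Thus $\delta_k/\gamma_{k+1}$ tends to $(1-\cos\frac\pi q)/(1-\cos\frac{2\pi}q)$. This tends to $\frac14$ as $q\to\infty$.

\emph{Corollary \ref{Cor:Groups}(2).} Let $h\geq5$ and $X=\{1,\dots,h\}$. Consider the Cayley graph of the alternating group on $2h$ letters with respect to $\{g:|gX\cap X|=1\}$. This set is bi-invariant under the stabilizer of $X$. So, apart from zeros, the spectrum is that of the walk on the Johnson graph $J(2h,h)$ composed with complementation. It consists of the numbers $(-1)^j((h-j)^2-j)/h^2$ for $0\leq j\leq h$, and the eigenvalue $1$ is simple. Hence $\delta_1=2/h$ and $\gamma_2=(4h-2)/h^2$. The ratio $\delta_1/\gamma_2=h/(2h-1)$ tends to $\frac12$.

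\end{document}
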